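\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\pr}{1_{\mathbb P}}

\begin{document}

\title{Strings of consecutive almost-twin primes in bounded intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study bounded gaps between primes $p$ for which $p+2$ has few prime factors. For every large $m$ we find infinitely many strings of $m+1$ consecutive primes, of diameter at most $e^{3.81m}$, in which each $p+2$ has at most $3.81m$ prime factors. Earlier work of Li--Pan and of B.~Chen led to diameter $O(e^{7.63m})$ and about $10.6m$ prime factors. We show that the condition on $p+2$ costs nothing in the exponent that the Maynard--Tao method derives from a given level of distribution of the primes. The same bounds hold for $M-p$, where $M$ is any large even number, and for the values at $p$ of finitely many irreducible polynomials satisfying the usual local condition.
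\end{abstract}

\section{Introduction and framework}
The Twin Prime Conjecture has been approached from two sides. One may keep the difference $2$ and relax primality, as J.~R.~Chen \cite{Chen} did in proving that $p+2$ has at most two prime factors for infinitely many primes $p$. Alternatively, one may keep primality and relax the difference. Write $p_n$ for the $n$-th prime. After the work of Goldston, Pintz and Y{\i}ld{\i}r{\i}m \cite{GPY} and of Zhang \cite{Zhang}, a sieve discovered by Maynard and by Tao gave the bound
\[ \liminf_{n\to\infty}\,(p_{n+m}-p_n)\ll m^3e^{4m} \]
of \cite{May}. The exponent $4$ was subsequently lowered in \cite{Poly8b}, then to $3.815$ by Baker and Irving \cite{BI}, and to $3.8075$ by Stadlmann \cite{Stad}. In this paper we ask what it costs to combine the two approaches.

\begin{definition}
Let $\Omega(n)$ be the number of prime factors of $|n|$, counted with multiplicity. We call a prime $p$ an $r$-almost-twin prime if $\Omega(p+2)\le r$. If $q_n$ is the $n$-th such prime, we put
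\[ H_r(m):=\liminf_{n\to\infty}\,(q_{n+m}-q_n). \]
\end{definition}

For fixed $r$ these primes have relative density zero, so theorems about dense subsets of the primes do not apply to them. Nevertheless, Li and Pan \cite{LP} showed that
\[ H_r(m)\ll m^4e^{8m}\qquad\text{with}\qquad r=\frac{16}{\log 2}\,m+O(\log m), \]
and B.~Chen \cite{BChen} improved this to
\[ H_r(m)\ll e^{7.63m}\qquad\text{with}\qquad r=\frac{7.36}{\log 2}\,m+O(\log m). \]
Here $7.36/\log 2=10.61\ldots$. The exponents $8$ and $7.63$ are exactly twice those of \cite{May} and \cite{BI}. We will remove this doubling, reduce the number of prime factors by a factor of more than $2.7$, and make the primes consecutive in the sequence of all primes. We prove a general theorem, whose two main cases are as follows.

\begin{theorem}[Strings of almost-twin primes]\label{twin}
For every sufficiently large $m$ there are infinitely many $n$ such that
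\[ p_{n+m}-p_n\le e^{3.81m}\qquad\text{and}\qquad \Omega(p_j+2)\le 3.81m\quad(n\le j\le n+m). \]
In particular $H_r(m)\le e^{3.81m}$ whenever $m$ is large and $r\ge 3.81m$.
\end{theorem}

\begin{theorem}[Strings in the almost-Goldbach problem]\label{goldbach}
Let $m$ be sufficiently large. For every even $M\ge M_0(m)$ there are consecutive primes $p_n<\dots<p_{n+m}\le 3M/4$ such that
\[ p_{n+m}-p_n\le e^{3.81m}\qquad\text{and}\qquad \Omega(M-p_j)\le 3.81m\quad(n\le j\le n+m). \]
\end{theorem}

\begin{remark}
With the Bombieri--Vinogradov theorem as the only input on primes in progressions, both theorems hold with $4+\varepsilon$ in place of $3.81$. We stop just short of Stadlmann's $3.8075$, which uses a minorant for the primes. More importantly, our $r$ grows with $m$. We do not obtain a value of $r$ that works for all $m$, and we do not prove that $H_2(1)$ is finite.
\end{remark}

Our weights are a form of those of Maynard and Tao, and we optimize them as in \cite{May} and \cite{Poly8b}. The device of restricting such a sieve to tuples without small prime factors appears in work of Pintz \cite{Pintz} and, for Maynard's weights, of Benatar \cite{Ben}. We count the remaining prime factors by taking moments with respect to the sieve weights, as Tao and Ter\"av\"ainen \cite{TT} do for consecutive integers. The comparison with independent variables in section \ref{secasymp} is a simple case of the Kubilius model.

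\medskip
\noindent{\bf Notation.}
The letters $p$ and $\ell$ denote primes, $\pr$ is the indicator function of the primes, and $P(x):=\prod_{\ell\le x}\ell$. As usual $\mu$, $\varphi$ and $\gamma$ are the M\"obius function, Euler's function and Euler's constant, and $\omega(d)$ counts the distinct prime factors of $d$.

The proof has two large parameters, $k$ and $N$, and $N$ always tends to infinity first. The symbol $o(1)$ refers to $N\to\infty$ with $k$ fixed. We write $o^*(1)$ for a quantity $R$ such that $\limsup_{N\to\infty}|R|$ tends to $0$ as $k\to\infty$. Constants implied by $\ll$ and $O$ may depend on $k$ and the other fixed parameters, but not on $N$. Constants implied by $\ll_D$ depend on $D$ alone.

\section{The main results}
\subsection{Exponents of distribution}
For $(a,q)=1$ put
\[ E(x;q,a):=\sum_{\substack{x<p\le 2x\\ p\equiv a \bmod q}}1-\frac{\pi(2x)-\pi(x)}{\varphi(q)}. \]

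\begin{definition}
We call $\theta\in(0,1]$ a smooth exponent of distribution if for every $\theta'<\theta$ there is a $\delta>0$ such that, for every $A>0$,
\begin{equation}\label{dist}
\sum_{\substack{q\le x^{\theta'},\ q\mid P(x^{\delta})\\ (q,a)=1}}|E(x;q,a)|\ll \frac{x}{(\log x)^A}
\end{equation}
uniformly in $a\in\Z$.
\end{definition}

The Bombieri--Vinogradov theorem gives $\theta=1/2$. Extending Zhang's work, Polymath \cite{Poly8a} obtained $\theta=1/2+7/300$ and Stadlmann \cite{Stad} obtained $\theta=1/2+1/40$.

\subsection{Systems of polynomials}
Fix an integer $D\ge1$. Suppose that for every large integer $N$ we are given non-constant polynomials $f_1,\dots,f_s\in\Z[X]$, which may depend on $N$. Write $f:=f_1\cdots f_s$, and let $\rho_\nu(\ell)$ be the number of roots of $f_\nu$ modulo $\ell$. We call this a \emph{system of type $D$} if it has the following properties.

\begin{itemize}
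\item[(a)] (Size) The degree of $f$ is at most $D$, and every coefficient of every $f_\nu$ has absolute value at most $N^D$.
\item[(b)] (Local conditions) We have $f(0)\neq0$, no $f_\nu$ has a repeated root, and no prime divides all values of $Xf(X)$.
\item[(c)] (At most one root on average) For fixed $0<\alpha<\alpha'<1$ and every $\nu$,
\[ \sum_{N^{\alpha}<\ell\le N^{\alpha'}}\frac{\rho_\nu(\ell)}{\ell}\le\log\frac{\alpha'}{\alpha}+o(1). \]
\end{itemize}

\begin{theorem}\label{main}
Let $\theta$ be a smooth exponent of distribution, let $c>2/\theta$, and let $m$ be sufficiently large in terms of $\theta$, $c$ and $D$. Given a system of type $D$, for all large $N$ the interval $(N,3N]$ contains consecutive primes $p_n,\dots,p_{n+m}$ such that
\[ p_{n+m}-p_n\le e^{cm}\qquad\text{and}\qquad \Omega(f_\nu(p_j))\le cm\quad(n\le j\le n+m,\ 1\le\nu\le s). \]
\end{theorem}

The number $2/\theta$ is the exponent that the Maynard--Tao method gives for unrestricted primes. Note that it involves neither the number of polynomials nor their degrees.

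\medskip
\noindent{\bf An outline of the strategy}

\medskip
We work with a tuple of $k$ shifts $h$. First we remove all prime factors up to $z=N^{1/(k\log k)}$ from all the numbers $n+h$ and $f(n+h)$. This sieve has dimension of order $k$, so it uses only a fraction of order $1/\log k$ of the level of distribution. The rest of the level goes to Maynard--Tao weights on the numbers $n+h$, built from primes above $z$. These still detect about $(\theta/2)\log k$ primes. The weights are nearly independent of the factorization of $f_\nu(n+h)$, so the number of its prime factors concentrates near
\[ \log\frac{\log N}{\log z}\sim\log k. \]
A sixth moment shows that exceptional primes are too rare to interrupt every string.

We now fix the parameters. Choose $0<\beta<\sigma<\theta/2$ and $c_0<c$ with $\beta c_0>1$. Put $\theta':=\sigma+\theta/2$, so that $2\sigma<\theta'<\theta$, and let $\delta$ be as in \eqref{dist}. Set
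\[ k:=\lceil e^{c_0m}\rceil,\qquad L:=\log k,\qquad Y:=\lceil kL^{D+2}\rceil,\qquad \kappa:=(D+2)k, \]
\[ \tau:=\frac1{kL},\qquad \eta:=L^{-1/2},\qquad z:=N^{\tau}. \]
Since $m$ is large, we have
\begin{equation}\label{level}
\eta\le\delta,\qquad 2\sigma+6\eta+10\kappa\tau<\theta'.
\end{equation}
Let $\cQ$ be the set of primes in $(z,N^\eta]$ and let $Q$ be their product. We will often use that $\sum_{\ell\in\cQ}1/\ell\ll1$, and that a non-zero integer of size $N^{O(1)}$ has $O(1)$ prime factors in $\cQ$.

\begin{lemma}[Choosing the tuple]\label{tuple}
There is a set of $k$ integers $\cH=\{h_1,\dots,h_k\}\subset[1,Y]$ such that $f(h-h')\ne0$ for all $h,h'\in\cH$, and no prime divides all values of
\[ \Pi(X):=\prod_{h\in\cH}(X+h)f(X+h). \]
\end{lemma}

\begin{proof}
By (a) and (b), the polynomial $F(X):=Xf(X)$ has at most $\min(D+1,\ell-1)$ roots modulo $\ell$. Start with all integers in $[1,Y]$ and go through the primes $\ell\le(D+1)k$. By averaging, there is a class $b_\ell$ for which $\ell\mid F(b_\ell+h)$ for a proportion at most $\min(D+1,\ell-1)/\ell$ of the remaining $h$. Discard these $h$. At the end $\gg_D YL^{-D-1}\ge kL$ integers are left.

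Now choose $k$ of them one at a time. The condition $f(h-h')\neq0$ excludes at most $2D$ further integers at each step, so this is possible for large $k$. For $\ell\le(D+1)k$ we have $\ell\nmid\Pi(b_\ell)$. For larger $\ell$, the reduction of $\Pi$ is a non-zero polynomial of degree less than $\ell$.
\end{proof}

By Mertens' theorem we may fix $w>Y+2\kappa$, depending only on $k$ and $D$, such that
\begin{equation}\label{dim}
\prod_{\substack{u\le\ell<v\\ \ell>w}}\Big(1-\frac{\kappa}{\ell}\Big)^{-1}\le2\Big(\frac{\log v}{\log u}\Big)^{\kappa}\qquad(2\le u<v).
\end{equation}
Put $W:=P(w)$ and choose $b$ with $(\Pi(b),W)=1$. Let $\varrho(\ell)\le (D+1)k$ be the number of roots of $\Pi$ modulo $\ell$, and define
\[ \cN:=\{N<n\le2N:\ n\equiv b\bmod W,\ (\Pi(n),P(z))=1\},\qquad
U:=\frac NW\prod_{w<\ell\le z}\Big(1-\frac{\varrho(\ell)}{\ell}\Big). \]
By \eqref{dim} we have $U\gg N(\log N)^{-\kappa}$.

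For $r\mid Q$ put
\[ \psi_r(n):=\prod_{\ell\mid r}\frac{1-\ell\,1_{\ell\mid n}}{\ell-1},\qquad
y_r:=\begin{cases}
1&\text{if } r=1,\\[1mm]
\sqrt{e^\gamma\beta}\,\dfrac{\log z}{\log r}&\text{if } N^{1/k}<r\le N^{\eta},\\[2mm]
0&\text{otherwise.}
\end{cases} \]
The $\psi_r$ are the normalized Ramanujan sums which diagonalize Selberg's sieve. From now on $r$ and $r_i$ run over divisors of $Q$. Our weight is $\Psi(n)^2$, where
\[ \Psi(n):=\sum_{r_1\cdots r_k\le N^\sigma}\ \prod_{i=1}^k y_{r_i}\psi_{r_i}(n+h_i). \]
The main terms will involve the quantities
\[ I:=\sum_{r_1\cdots r_k\le N^\sigma}\ \prod_{i=1}^k\frac{y_{r_i}^2}{\varphi(r_i)},\qquad
J:=\sum_{r_2,\dots,r_k}\Bigg(\sum_{r_1\le N^\sigma/(r_2\cdots r_k)}\frac{y_{r_1}}{\varphi(r_1)}\Bigg)^{2}\ \prod_{i=2}^k\frac{y_{r_i}^2}{\varphi(r_i)}, \]
both of which are at least $1$. To count prime factors we use
\[ Z_{j,\nu}(n):=\sum_{\ell\in\cQ}1_{\ell\mid f_\nu(n+h_j)}-L_\nu,\qquad L_\nu:=\sum_{\ell\in\cQ}\frac{\rho_\nu(\ell)}{\ell}. \]
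Property (c) gives
\begin{equation}\label{mean}
L_\nu\le L+\tfrac12\log L+o(1).
\end{equation}

Theorem \ref{main} rests on the next two propositions.

\begin{proposition}\label{asymp}
For all $j$ and $\nu$, and all large $N$,
\begin{align}
\sum_{n\in\cN}\Psi(n)^2&=(1+o^*(1))\,IU,\label{S1}\\
\sum_{n\in\cN}\pr(n+h_j)\Psi(n)^2&=(1+o^*(1))\,e^\gamma\tau JU,\label{S2}\\
\sum_{n\in\cN}\pr(n+h_j)Z_{j,\nu}(n)^6\,\Psi(n)^2&\ll_D L^3\tau JU,\label{S3}\\
\sum_{\substack{1\le t\le Y\\ t\notin\cH}}\ \sum_{n\in\cN}\pr(n+t)\Psi(n)^2&\ll_D L^{-1}IU.\label{S4}
\end{align}
\end{proposition}

\begin{proposition}\label{ratio}
We have $e^\gamma k\tau J\ge(\beta+o^*(1))\,LI$.
\end{proposition}

In section \ref{secdist} we reduce sums over $\cN$ to averages over residue classes modulo $Q$. These are evaluated in section \ref{secasymp}, where both propositions are proved. Theorem \ref{main} follows in section \ref{seccomplete}, and Theorems \ref{twin} and \ref{goldbach} in section \ref{secex}.

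\section{A distribution estimate for the sifted set}\label{secdist}
Since the dimension of our sieve grows with $k$, we need the fundamental lemma with explicit dependence on the dimension. The following is contained in \cite[Lemma 6.8]{FI}.

\begin{lemma}\label{fund}
Let $\kappa\ge1$, $z\ge2$ and $u\ge9\kappa+1$. There are real numbers $\lambda_e^{\pm}$, bounded by $1$ in absolute value and supported on $e\mid P(z)$ with $e\le z^u$, such that
\[ \sum_{e\mid n}\lambda_e^-\le 1_{(n,P(z))=1}\le\sum_{e\mid n}\lambda_e^+ \]
for all integers $n$, and such that the following holds. Let $g$ be multiplicative with $0\le g(\ell)<1$, and suppose that $\prod_{v\le\ell<v'}(1-g(\ell))^{-1}\le K(\log v'/\log v)^\kappa$ for all $2\le v<v'$. Then
\[ \sum_e\lambda_e^+g(e)\le(1+e^{9\kappa+1-u}K^{10})V,\qquad \sum_e\lambda_e^-g(e)\ge(1-e^{9\kappa+1-u}K^{10})V, \]
where $V:=\prod_{\ell\le z}(1-g(\ell))$.
\end{lemma}

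We take $u=10\kappa$. By \eqref{dim} we will have $K=2$, so the relative error is $2^{10}e^{1-\kappa}=o^*(1)$.

Next we pass from the single residue class in \eqref{dist} to all the roots of $\Pi$, by the averaging argument used in \cite{Poly8b}. Let $\mathcal D$ be the set of $d\le N^{\theta'}/W$ with $d\mid P(N^\delta)$ and $(d,W)=1$. Let $1\le t\le Y$ with $(b+t,W)=1$. For $d\in\mathcal D$, let $\mathcal A_t(d)$ be the set of classes $a\bmod Wd$ such that
\[ a\equiv b\bmod W,\qquad d\mid\Pi(a),\qquad (a+t,d)=1. \]

\begin{lemma}\label{classes}
For every $A>0$,
\[ \sum_{d\in\mathcal D}\ \sum_{a\in\mathcal A_t(d)}|E(N;Wd,a+t)|\ll\frac{N}{(\log N)^A}. \]
\end{lemma}

\begin{proof}
Let $w<\ell\le N^\delta$. Since $\ell>Y$, the roots $-h_1$ and $-h_2$ of $\Pi$ are distinct modulo $\ell$, so $\Pi$ has a root other than $-t$. Choose such a root uniformly at random, independently for each $\ell$. Combine these choices and $b\bmod W$ into one integer $a$ by the Chinese Remainder Theorem. For every $d\in\mathcal D$, the class of $a$ modulo $Wd$ is then uniform in $\mathcal A_t(d)$.

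Write $E_d$ for the inner sum in the lemma. Applying \eqref{dist} to $a+t$ and taking expectations gives
\[ \sum_{d\in\mathcal D}\frac{E_d}{|\mathcal A_t(d)|}\ll\frac N{(\log N)^{B}} \]
for every $B>0$. On the other hand, the bounds $|\mathcal A_t(d)|\le\kappa^{\omega(d)}$ and $E(N;Wd,a+t)\ll N/\varphi(d)$ give
\[ \sum_{d\in\mathcal D}|\mathcal A_t(d)|\,E_d\ll N(\log N)^{\kappa^2}. \]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{definition}
A test function is a non-negative function on $\Z$ of the form
\[ \Phi(n)=\sum_{\substack{q\mid Q\\ q\le N^{2\sigma+6\eta}}}\ \sum_{\substack{a\bmod q\\ q\mid\Pi(a)}}C(q,a)\,1_{n\equiv a\bmod q},\qquad C(q,a)\ll1. \]
We write $\langle\Phi\rangle$ for its mean over all classes $n\bmod Q$, and $\langle\Phi\rangle_t$ for its mean over the classes with $(n+t,Q)=1$.
\end{definition}

Both means are $\ll\sum_{q\mid Q}\kappa^{\omega(q)}/\varphi(q)\ll1$.

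\begin{proposition}\label{transfer}
Let $\Phi$ be a test function and let $1\le t\le Y$. Then
\[ \sum_{n\in\cN}\Phi(n)=(1+o^*(1))\langle\Phi\rangle U+o(U) \]
and
\[ \sum_{n\in\cN}\pr(n+t)\Phi(n)=\begin{cases}(1+o^*(1))\,e^\gamma\tau\langle\Phi\rangle_tU+o(U)&\text{if }\Pi(-t)=0,\\ o(U)&\text{if }\Pi(-t)\ne0.\end{cases} \]
\end{proposition}

\begin{proof}
We start with the second sum. If $(b+t,W)>1$ it vanishes. This cannot happen when $\Pi(-t)=0$, since then $b+t$ divides $\Pi(b)$. So assume that $(b+t,W)=1$.

As $\Phi\ge0$, the sum lies between the two quantities
\[ T^\pm:=\sum_{\substack{N<n\le2N\\ n\equiv b\bmod W}}\pr(n+t)\,\Phi(n)\sum_{e\mid\Pi(n)}\lambda_e^\pm. \]
Only $e$ coprime to $W$ occur here. Expand $\Phi$, and split the condition $e\mid\Pi(n)$ into residue classes. Each term counts primes $n+t$ with $n$ in a class modulo $Wd$, where $d=qe$. By \eqref{level} we have $d\in\mathcal D$ for large $N$. The modulus $d$ determines $q$ and $e$, so each class has coefficient $O(1)$.

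Classes outside $\mathcal A_t(d)$ contain no such primes. For $a\in\mathcal A_t(d)$ the count is
\[ \frac{\pi(2N)-\pi(N)}{\varphi(W)\varphi(q)\varphi(e)}+E(N;Wd,a+t)+O(1). \]
There are $O(N^{\theta'}(\log N)^{\kappa})$ classes in all, so by Lemma \ref{classes} the errors contribute $o(U)$. The main terms factor by the Chinese Remainder Theorem, and we get
\[ T^\pm=\frac{\pi(2N)-\pi(N)}{\varphi(W)}\,\langle\Phi\rangle_t\sum_e\lambda_e^\pm g_t(e)+o(U). \]
Here $g_t$ is multiplicative, $g_t(\ell)=0$ for $\ell\le w$, and
\[ g_t(\ell)=\frac{\varrho(\ell)-1_{\ell\mid\Pi(-t)}}{\ell-1}\le\frac\kappa\ell\qquad(\ell>w). \]
By Lemma \ref{fund} and \eqref{dim}, our sum therefore equals $(1+o^*(1))\,v_t\langle\Phi\rangle_tU+o(U)$, where
\[ v_t:=\frac{\pi(2N)-\pi(N)}{N}\cdot\frac{W}{\varphi(W)}\prod_{w<\ell\le z}\frac{1-g_t(\ell)}{1-\varrho(\ell)/\ell}. \]
The factor at $\ell$ equals $(1-1/\ell)^{-1}$ if $\ell\mid\Pi(-t)$, and is at most $1$ otherwise. If $\Pi(-t)=0$, then the Prime Number Theorem and Mertens' theorem give $v_t=e^\gamma\tau+o(1)$. If not, then $0<|\Pi(-t)|\le N^{O(1)}$, and so $v_t\ll\log\log N/\log N$. This proves the second assertion.

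The first is proved in the same way. Each class modulo $Wd$ now contains $N/(Wd)+O(1)$ values of $n$, and the density at a prime $\ell>w$ is $\varrho(\ell)/\ell$.
\end{proof}

\section{Evaluating the main terms}\label{secasymp}
Let $\Psi_j$ be the function obtained from $\Psi$ on replacing $\psi_{r_j}(n+h_j)$ by $1/\varphi(r_j)$. Then
\begin{equation}\label{onprimes}
\Psi(n)=\Psi_j(n)\qquad\text{whenever $n>N$ and $n+h_j$ is prime.}
\end{equation}

We first check that $\Psi^2$, $\Psi_j^2$ and $\Psi_j^2Z_{j,\nu}^6$ are test functions. We have
\[ \psi_r(n)=\frac1{\varphi(r)}\sum_{d\mid r}\mu(d)\,d\,1_{d\mid n},\qquad y_r\ll1,\qquad \sum_{r:\ d\mid r}\frac d{\varphi(r)}\ll1. \]
Thus $\Psi$ and $\Psi_j$ are combinations of the functions $\prod_i1_{d_i\mid n+h_i}$, with $d_i\mid Q$, $d_1\cdots d_k\le N^\sigma$ and bounded coefficients. Each factor $Z_{j,\nu}$ brings in at most one more prime of $\cQ$. After multiplying out, every term is therefore a bounded multiple of the indicator of a set of roots of $\Pi$, to a modulus $q\mid Q$ with $q\le N^{2\sigma+6\eta}$. Such a $q$ has $O(1)$ prime factors, so it arises from $O(1)$ terms, as required.

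\begin{lemma}\label{model}
Let $1\le t\le Y$ with $t\notin\cH$. Then
\[ \langle\Psi^2\rangle=I+o(1),\qquad\langle\Psi^2\rangle_t=I+o(1),\qquad\langle\Psi_j^2\rangle_{h_j}=J+o(1), \]
and $\langle\Psi_j^2Z_{j,\nu}^6\rangle_{h_j}\ll_D L^3J$ for large $N$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the function being averaged. For $\ell\in\cQ$ put
\[ \epsilon_{\ell,i}:=1_{\ell\mid n+h_i},\qquad \xi_\ell:=1_{\ell\mid f_\nu(n+h_j)}. \]
In the first two cases let $\mathbf x_\ell$ be the vector of all the $\epsilon_{\ell,i}$. In the last two let it consist of $\xi_\ell$ and the $\epsilon_{\ell,i}$ with $i\ne j$. Then $\Phi$ is a polynomial in the coordinates of the vectors $\mathbf x_\ell$, and under the relevant mean these vectors are independent.

We compare this distribution with a model in which all coordinates are independent. In the model, $\epsilon_{\ell,i}=1$ with probability $1/\ell$ and $\xi_\ell=1$ with probability $\rho_\nu(\ell)/\ell$.

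Put $\Delta:=\prod_{h,h'\in\cH}f(h-h')$, so that $0<|\Delta|\le N^{O(1)}$. Suppose that $\ell\in\cQ$ does not divide $\Delta$. Since $\ell>Y$, the sets of classes defining the coordinates of $\mathbf x_\ell$ are disjoint, and they avoid the excluded class $-t$ or $-h_j$, if there is one. Hence the two laws of $\mathbf x_\ell$ are at total variation distance $O(\ell^{-2})$. For the $O(1)$ primes of $\cQ$ dividing $\Delta$ the distance is $O(1/\ell)$. We may therefore couple the two systems so that they agree outside an event of probability $O(1/z)$.

Let $T$ be the total number of coordinates equal to $1$. Each $\psi_\ell$ equals $-1$ or $1/(\ell-1)$, so
\begin{equation}\label{bounded}
|\Psi|,\ |\Psi_j|\ll2^{T},\qquad |Z_{j,\nu}|\ll T+1
\end{equation}
for those of these functions which occur in $\Phi$. In both systems the mean of $C^T$ is at most $\prod_{\ell\in\cQ}(1+O(1/\ell))\ll1$ for each fixed $C\ge1$. Hence $\Phi^2$ has bounded mean in both. By the Cauchy--Schwarz inequality, the two means of $\Phi$ differ by $O(z^{-1/2})$.

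It remains to compute in the model. There the variables $(1-\ell\epsilon_{\ell,i})/(\ell-1)$ are independent, with mean $0$ and variance $1/(\ell-1)$. The products $\prod_i\psi_{r_i}$ are thus orthogonal, with mean squares $\prod_i1/\varphi(r_i)$. So $\Psi^2$ has mean $I$ and $\Psi_j^2$ has mean $J$.

Finally, $Z_{j,\nu}$ is independent of $\Psi_j$ in the model, and it is a sum of independent centred variables. When its sixth power is expanded, only the terms in which every prime occurs at least twice have non-zero mean. Each moment of order at least two of $\xi_\ell-\rho_\nu(\ell)/\ell$ is at most $\rho_\nu(\ell)/\ell$ in absolute value. The sixth moment is therefore at most an absolute constant times $L_\nu+L_\nu^2+L_\nu^3$, and we conclude by \eqref{mean}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{asymp}]
The estimates \eqref{S1}, \eqref{S2} and \eqref{S3} follow from \eqref{onprimes}, Proposition \ref{transfer} and Lemma \ref{model}. The errors $o(U)$ are absorbed because $I,J\ge1$ and $\tau$ does not depend on $N$.

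In \eqref{S4}, the values of $t$ with $\Pi(-t)\ne0$ contribute $o(U)$. There are at most $Dk$ values $t\notin\cH$ with $\Pi(-t)=0$, and each contributes $(1+o^*(1))e^\gamma\tau IU$. Since $k\tau=1/L$, the bound follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ratio}]
Write $x(r):=\log r/\log N$, and let $\omega_B$ be Buchstab's function. Uniformly for $u$ in a compact subset of $[2,\infty)$, the number of integers up to $z^u$ free of primes $\ell\le z$ is $(\omega_B(u)+o(1))z^u/\log z$. Moreover $\omega_B(u)\to e^{-\gamma}$ as $u\to\infty$. For both facts see \cite[Section 7.2]{MV}.

Among such integers $r\le N$, those which are not squarefree have reciprocal sum $O(1/z)$, and $\varphi(r)=(1+O(1/z))r$. Partial summation therefore gives, for $a=1,2$,
\[ \sum_{N^{1/k}<r\le N^\eta}\frac{x(r)^{-a}}{\varphi(r)}=\frac1\tau\int_{1/k}^{\eta}\omega_B\Big(\frac x\tau\Big)\frac{dx}{x^a}+o(1)=\frac{e^{-\gamma}+o^*(1)}{\tau}\int_{1/k}^\eta\frac{dx}{x^a}. \]
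In the last step we used that $x/\tau\ge L$. The final integral is $(1+o^*(1))L$ for $a=1$, and at most $k$ for $a=2$. On this range $y_r=\sqrt{e^\gamma\beta}\,\tau/x(r)$. Recalling that $k\tau L=1$, we obtain
\begin{gather*}
A_0:=\sum_r\frac{y_r^2}{\varphi(r)}=1+o^*(1),\qquad \sum_r\frac{y_r^2\,x(r)}{\varphi(r)}=\frac{\beta+o^*(1)}{k},\\
B_0:=\sum_r\frac{y_r}{\varphi(r)}=(1+o^*(1))\sqrt{e^{-\gamma}\beta}\;L.
\end{gather*}

Dropping the condition $r_1\cdots r_k\le N^\sigma$ shows that $I\le A_0^k$. To bound $J$ from below, let $r_2,\dots,r_k$ be independent, each taking the value $r$ with probability $y_r^2/(A_0\varphi(r))$. Put $X:=x(r_2)+\dots+x(r_k)$. If $X\le\sigma-\eta$, then the inner sum in the definition of $J$ is all of $B_0$. Hence
\[ J\ge B_0^2A_0^{k-1}\operatorname{Prob}(X\le\sigma-\eta). \]
The mean of $X$ is $\beta+o^*(1)$. Each summand lies in $[0,\eta]$, so the variance of $X$ is at most $\eta$ times its mean, which is $o^*(1)$. Since $\beta<\sigma$, Chebyshev's inequality shows that the probability is $1+o^*(1)$. We conclude that
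\[ e^\gamma k\tau\,\frac JI\ge(1+o^*(1))\,\frac{e^\gamma B_0^2}{LA_0}=(\beta+o^*(1))L.\qedhere \]
\end{proof}

\section{Completing the proof of the main theorem}\label{seccomplete}
Let $n\in\cN$. Call a prime in $(n,n+Y]$ \emph{good} if it equals $n+h_j$ for some $j$, and $Z_{j,\nu}(n)\le L^{3/4}$ for every $\nu$. Call all other primes in this interval \emph{bad}. Let $G(n)$ and $B(n)$ be the numbers of good and bad primes. The bad primes divide the good ones into at most $B(n)+1$ blocks. So if
\begin{equation}\label{run}
G(n)>m\,(B(n)+1),
\end{equation}
then some $m+1$ consecutive primes are all good. We are led to the sum
\[ S:=\sum_{n\in\cN}\big(G(n)-mB(n)-m\big)\Psi(n)^2. \]

Let $S_1$ and $S_4$ be the left-hand sides of \eqref{S1} and \eqref{S4}. Let $S_2$ be the sum over $j$ of the left-hand side of \eqref{S2}, and let $S_3$ be the part of $S_2$ that comes from bad primes. Then
\[ S=S_2-(m+1)S_3-mS_4-mS_1. \]
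If $n+h_j$ is a bad prime, then $Z_{j,\nu}(n)^6>L^{9/2}$ for some $\nu$. Thus \eqref{S2} and \eqref{S3} give $S_3\ll_DL^{-3/2}S_2$. Since $m\le L/c_0$, it follows from this and \eqref{S4} that
\[ (m+1)S_3=o^*(1)\,S_2,\qquad mS_4=o^*(1)\,LIU. \]
Now \eqref{S1}, \eqref{S2} and Proposition \ref{ratio} yield
\[ S\ge\Big(\beta-\frac1{c_0}+o^*(1)\Big)LIU. \]
We chose $\beta c_0>1$. So if $m$ is large in terms of $\theta$, $c$ and $D$, then $S\ge U$ for all large $N$.

For $n\in\cN$ each $n+h_i$ has $O(1)$ prime factors in $\cQ$, so $\Psi(n)\ll1$ by \eqref{bounded}. Every term of $S$ is therefore $O(1)$, and \eqref{run} holds for $\gg N(\log N)^{-\kappa}$ values of $n\in\cN$.

Next we discard those $n$ for which $\ell^2\mid f_\nu(n+h_j)$ for some $j$, $\nu$ and $\ell\in\cQ$. If $\ell$ divides neither the leading coefficient nor the discriminant of $f_\nu$, then $f_\nu$ has at most $D$ roots modulo $\ell^2$. By (a) and (b) only $O(1)$ primes of $\cQ$ fail this condition, and for these we discard the at most $D$ roots modulo $\ell$. The number of discarded $n$ is $O(N/z+N^\eta)$, so some $n\in\cN$ satisfying \eqref{run} remains.

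Fix this $n$ and let $p=n+h_j$ be a good prime. The number $f_\nu(p)$ has no prime factor up to $z$. It has at most $L_\nu+L^{3/4}$ prime factors in $\cQ$, none of them repeated. Since $0<|f_\nu(p)|\le N^{2D+1}$, it has at most $(2D+1)/\eta$ prime factors above $N^\eta$, counted with multiplicity. By \eqref{mean},
\[ \Omega(f_\nu(p))\le L+\tfrac12\log L+1+L^{3/4}+(2D+1)L^{1/2}. \]
As $L\le c_0m+1$ and $c_0<c$, the right-hand side is at most $cm$ for large $m$. For the same reason $Y\le e^{cm}$. Our $m+1$ consecutive good primes lie in $(n,n+Y]\subset(N,3N]$, and Theorem \ref{main} is proved. \qed

\section{Some examples}\label{secex}
Throughout this section we use Stadlmann's exponent $\theta=21/40$. Then $2/\theta=80/21<3.81$, so we may take $c=3.81$.

\subsection{Almost-twin primes}
Take $s=1$ and $f_1(X)=X+2$. The polynomial $X(X+2)$ takes the value $-1$, so no prime divides all its values. Also $\rho_1(\ell)=1$ for every $\ell$, so (c) is Mertens' theorem. This is a system of type $1$, and Theorem \ref{twin} follows.

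\subsection{The almost-Goldbach problem}
Write the even number $M$ as $4N$ or $4N+2$, and in each of these two cases take $f_1(X)=M-X$. The polynomial $X(M-X)$ has one root modulo $2$ and at most two roots modulo any other prime. Again $\rho_1(\ell)=1$, so this is a system of type $2$. The primes given by Theorem \ref{main} are at most $3N\le3M/4$, which proves Theorem \ref{goldbach}.

\subsection{Polynomial values}
For a fixed irreducible polynomial with $\rho(\ell)$ roots modulo $\ell$, the Prime Ideal Theorem gives $\sum_{\ell\le x}\rho(\ell)/\ell=\log\log x+C+o(1)$ for some constant $C$. Property (c) therefore holds, and we obtain the following.

\begin{proposition}
Let $f_1,\dots,f_s\in\Z[X]$ be non-constant irreducible polynomials with non-zero constant terms, and suppose that no prime divides all values of $Xf_1(X)\cdots f_s(X)$. For every sufficiently large $m$ there are infinitely many strings of $m+1$ consecutive primes, of diameter at most $e^{3.81m}$, such that $\Omega(f_\nu(p))\le3.81m$ for every $\nu$ and every prime $p$ in the string.
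\end{proposition}

For instance, the polynomial $X(X+2)(2X+1)(X^2+X+1)$ equals $1$ at $X=-1$. The bound can thus be imposed on $p+2$, $2p+1$ and $p^2+p+1$ at the same time.

\end{document}
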